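\documentclass[oneside,reqno,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
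\newcommand{\X}{\mathbf{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The exact rate of equidistribution of $|\theta|^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta$ be the Jacobi theta function. Nelson showed that the Hecke translates $T_n|\theta|^2$ equidistribute with error $O(\tau(n)n^{-1/2})$. We determine the true order of the error for every $n$. It is governed by the divisors of $n$ near $\sqrt n$, and is $1/n$ when $n$ is prime and the test function is bounded. We obtain equally sharp results for arbitrary adelic translates over a global field, and for Hecke translates of the Siegel theta series of any lattice, in every degree in which they are square-integrable.
\end{abstract}
\maketitle

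\section{Introduction}

Let $\Gamma\subseteq\Gamma_0(4)$ be a congruence subgroup, and let $\langle\,,\rangle$ be the inner product on $\Gamma\backslash\mathbb H$ defined by the invariant probability measure. Normalize the Hecke operators by $T_n1=1$, and put $\htt(z):=\max_{\gamma\in\SL_2(\Z)}\Im(\gamma z)$. The Jacobi theta function
\[
\theta(z):=y^{1/4}\sum_{j\in\Z}\exp(2\pi ij^2z),\qquad z=x+iy,
\]
satisfies $\langle|\theta|^2,1\rangle=1$, but just fails to lie in $L^4$. Nelson \cite{Ne} showed that $|\theta|^2$ nevertheless has a spectral expansion, in which no cusp forms occur. For measurable $\varphi$ satisfying
\begin{equation}\label{eq:growth}
|\varphi|\leq\htt^{1/2-\delta}
\end{equation}
with $\delta>0$, and for $n$ coprime to the level, he deduced \cite[Theorem 1]{Ne} that
\begin{equation}\label{eq:nelson}
\E_n(\varphi):=\langle|\theta|^2,T_n\varphi\rangle-\langle|\theta|^2,1\rangle\langle1,\varphi\rangle\ll\tau(n)n^{-1/2}.
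\end{equation}
He also proved an adelic version \cite[Theorem 3]{Ne}, with the error bounded by the Harish-Chandra function $\Xi$. The introduction of \cite{Ne} describes the applications of these results to quantum variance and subconvexity.

The bound \eqref{eq:nelson} has the strength of the Ramanujan conjecture, so no estimate for individual Hecke eigenvalues can improve its exponent. It is still not the truth. Put
\[
\tau_\delta(n):=\sum_{d\mid n}\min\Big(\frac{d^2}{n},\frac{n}{d^2}\Big)^{\delta},\qquad \sigma_1(n):=\sum_{d\mid n}d.
\]
The following is the simplest case of our results. The general statements are in \S\ref{sec:results}.

\begin{theorem}\label{thm:jacobi}
Fix $0<\delta\leq1/2$. If $\varphi$ satisfies \eqref{eq:growth} and $n$ is coprime to the level of $\Gamma$, then
\begin{equation}\label{eq:sharp}
|\E_n(\varphi)|\ll_\delta\frac{\sqrt n}{\sigma_1(n)}\,\tau_\delta(n).
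\end{equation}
There is a single function $\varphi$ on $\Gamma_0(4)\backslash\mathbb H$, satisfying \eqref{eq:growth}, for which the two sides of \eqref{eq:sharp} have the same order of magnitude for all odd $n$. When $\delta=1/2$, it may be taken smooth and compactly supported.
\end{theorem}

For a prime $p$, the error is thus of order $p^{-1/2-\delta}$, a power smaller than \eqref{eq:nelson}. For compactly supported $\varphi$ the proof gives
\begin{equation}\label{eq:prime}
\langle|\theta|^2,T_p\varphi\rangle=\frac{p}{p+1}\langle1,\varphi\rangle+O(\exp(-cp)),\qquad c=c(\varphi)>0.
\end{equation}
In general $\tau_\delta(n)\ll\Delta(n)$, where $\Delta$ is Hooley's function \cite{Ho}. Unlike $\tau$, the function $\tau_\delta$ is bounded on prime powers and bounded on average. The last assertion of the theorem shows that nothing more is gained by taking $\delta>1/2$.

We go on to find the optimal replacement for $\Xi$ in the adelic estimate (Theorem \ref{thm:adelic}), and then the exact rate for theta series of any rank $m$ and any degree $g\geq m$ (Theorem \ref{thm:siegel}). For the latter, the argument has three steps.
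\begin{enumerate}
\item We view $|\theta|^2$ as a theta kernel for $(\Sp_{2g},\Or(m,m))$ and move the Hecke operator to the orthogonal group. We show that it becomes a \emph{positive} measure there.
\item We determine the size of the error for each individual translate under $\Or(m,m)$, and find one test function for which all of these errors are positive.
\item We average, by counting pairs of maximal isotropic subspaces.
\end{enumerate}
Because of the two positivity statements, no cancellation can occur in the last step. This is why the upper and lower bounds match.

The passage to the split orthogonal group is the starting point of \cite{Ne} when $m=g=1$. The transfer of Hecke operators is the Eichler commutation relation, developed in higher degree by Rallis \cite{Ra}, Yoshida \cite{Yo} and Walling \cite{Wa}, among others. Our derivation of it follows the method of Rallis; the additional point is positivity for all double cosets. For prime $n$, a close relative of the identity \eqref{eq:eichler} below appears in work of Aharony--Dymarsky--Shapere \cite[\S4.5--4.6]{ADS}. The spectral theory of Siegel transforms on the symplectic group was studied by Kelmer--Yu \cite{KY}. Griffin--Marklof--Osman \cite{GrMO} recently proved, without a rate, that the moments of the rank one theta function along expanding horospheres converge throughout the range of integrability.

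\begin{remark}
In spectral terms, the saving in \eqref{eq:sharp} comes from cancellation in the integral over the continuous spectrum. The estimate \eqref{eq:nelson} belongs to the endpoint $\delta=0$: by \eqref{eq:eichler} and \eqref{eq:Dbound} below, it holds whenever $\varphi\cdot\htt^{1/2}$ is integrable.
\end{remark}

We prove Theorem \ref{thm:jacobi} directly in \S\ref{sec:simplest}. The local and global tools for the general case occupy \S\ref{sec:local} and \S\ref{sec:global}, and are combined in \S\ref{sec:proofs}.

\section{Statements of main results}\label{sec:results}

Let $k$ be a global field, not of characteristic $2$, let $\A$ be its adele ring, and fix a nontrivial character $\psi$ of $\A/k$. Let $G:=\Sp_{2g}$ act on row vectors, preserving the form with matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $K=\prod K_{\mathfrak p}$ be the standard maximal compact subgroup of $G(\A)$. Compact groups and the quotient $\X:=G(k)\backslash G(\A)$ carry probability measures. We write
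\[
\E(F,\varphi):=\int_\X F\varphi-\int_\X F\int_\X\varphi .
\]

Let $V_0$ be a nondegenerate quadratic space of dimension $m$ over $k$. Each $\phi\in\mathcal S(V_0(\A)^g)$ defines, through the Weil representation attached to $\psi$, a theta function $\theta_\phi$ on the metaplectic cover of $G(\A)$. The elementary theta functions are the case $m=g=1$. As we recall in \S\ref{sec:orth}, every product $\theta_{\phi_1}\overline{\theta_{\phi_2}}$ has the form
\begin{equation}\label{eq:Theta}
\Theta_\Phi(x):=\sum_{X\in M_{m\times2g}(k)}\Phi(Xx),
\end{equation}
where $\Phi\in\mathcal S(M_{m\times2g}(\A))$ is a partial Fourier transform of $\phi_1\otimes\overline{\phi_2}$. This formula makes sense on $\GL_{2g}(\A)$, so we may form $\sigma\Theta_\Phi(x):=\Theta_\Phi(x\sigma)$ for any $\sigma\in\GL_{2g}(\A)$.

For a vector $v$, let $\|v\|_{\mathfrak p}$ be the maximum norm, the Euclidean norm or the square of the Hermitian norm, according as $\mathfrak p$ is finite, real or complex, and put $\|v\|:=\prod\|v\|_{\mathfrak p}$. Let $v_0:=(0,\dots,0,1)$. Denote by $\rho_\sigma$ the distribution on $\R_{>0}$ of $\|v_0\kappa\sigma\|$, for $\kappa$ random in $K$, and set
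\[
\Xi(\sigma):=\int r^{-g}\,d\rho_\sigma(r),\qquad
\Omega(\sigma):=\int\min(1,r^{-2g})\,d\rho_\sigma(r).
\]
Thus $\Omega\leq\Xi$. On $\SL_2(\A)$, the function $\Xi$ is that of Harish-Chandra.

Let $\mathfrak q=\prod\mathfrak p^{l_{\mathfrak p}}$ be an effective divisor supported on the finite places. We say that $\Phi$ has \emph{level} $\mathfrak q$ if, at each finite $\mathfrak p$, it is supported on entries in $\mathfrak p^{-l_{\mathfrak p}}$ and invariant under translation of the entries by $\mathfrak p^{l_{\mathfrak p}}$. A function $\varphi$ on $\X$ has level $\mathfrak q$ if it is fixed by the principal congruence subgroup modulo $\mathfrak q$. Let $\|\varphi\|_d$ be the sum of the sup norms of the archimedean derivatives of $\varphi$ of order at most $d$. Define $\|\Phi\|_d$ in the same way, with the weight $(1+|X_\infty|)^d$.

\begin{theorem}\label{thm:adelic}
Let $m=1$ and $g\geq1$. There is an integer $d$, depending only on $k$ and $g$, such that for all $\Phi$ and all smooth $\varphi$ of level $\mathfrak q$, and all $\sigma\in\GL_{2g}(\A)$,
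\[
\int_\X\sigma\Theta_\Phi\cdot\varphi=\Big(\Phi(0)+|\det\sigma|^{-1}\int_{\A^{2g}}\Phi\Big)\int_\X\varphi
+O_{k,g}\big(\Omega(\sigma)\,(N\mathfrak q)^d\,\|\Phi\|_d\,\|\varphi\|_d\big).
\]
There is a single pair $(\Phi,\varphi)$, with $\|\varphi\|_d<\infty$, for which the error is $\asymp\Omega(\sigma)$ for all $\sigma$.
\end{theorem}

For $g=1$ and $\sigma\in\SL_2(\A)$, this replaces $\Xi$ by $\Omega$ in the case $\psi'=\psi$ of \cite[Theorem 3]{Ne}. The dependence on the data is again polynomial, although we measure it by levels and sup norms instead of adelic Sobolev norms. If $\sigma$ tends to infinity at one fixed place, then $\Omega(\sigma)\asymp\|\sigma\|^{-1}$, whereas $\Xi(\sigma)\asymp\|\sigma\|^{-1}\log\|\sigma\|$. The theorem also covers similitudes, which were left aside in \cite{Ne}.

We turn to higher rank. Take $k=\Q$ with its standard character. Let $\htt$ be the pullback to $\X$ of the function $\max_{\gamma\in G(\Z)}\det\Im(\gamma Z)$ on the Siegel half-space. A positive definite integral lattice $(L,Q)$ of rank $m$ gives the theta series
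\[
\theta_L(Z):=\det(\Im Z)^{m/4}\sum_{Y\in L^g}\exp\big(2\pi i\tr(Q[Y]Z)\big),
\]
where $Q[Y]$ is the Gram matrix. For $a\geq0$, the function $|\theta_L|^2\htt^{a/2}$ is integrable exactly when
\begin{equation}\label{eq:range}
1\leq m\leq g,\qquad 0\leq a<g+1-m .
\end{equation}

Given $\Phi$, let $S\ni2$ be a finite set of primes outside which $\Phi$ is the characteristic function of $M_{m\times2g}(\Z_p)$. The Hecke operators away from $S$ are indexed by the matrices
\begin{equation}\label{eq:gamma}
\gamma=\diag(d_1,\dots,d_g,n/d_1,\dots,n/d_g)
\end{equation}
whose entries are positive integers with no common factor, with $n$ prime to $S$. Let $\sigma\in\GSp_{2g}(\A)$ equal $\gamma$ at every finite place and the scalar $\sqrt n$ at infinity, and put
\[
T_\gamma\Theta_\Phi(x):=\int_{\prod_{p\mid n}K_p}\Theta_\Phi(x\kappa\sigma)\,d\kappa .
\]
On $|\theta_L|^2$ this is the classical average over the double coset of $\gamma$. Since $x\mapsto\gamma^{-1}x\sigma$ preserves the measure on $\X$, we have $\int T_\gamma\Theta_\Phi=\int\Theta_\Phi$. For $R\geq1$, set
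\[
w(R):=R^{a-g}\sum_{\xi\in\mathbb P^{m-1}(\Q),\ \|\xi\|\leq R}\|\xi\|^{-a}.
\]
Thus $w(R)=R^{a-g}$ if $m=1$. If $m\geq2$, then $w(R)\asymp R^{\max(a,m)-g}$, with an extra factor $\log2R$ when $a=m$. Let $P^+(n)$ be the largest prime factor of $n$, with $P^+(1):=1$, and define
\[
\mathcal R(\gamma):=\mathcal L\int r^{-g}\,w\big(\max(r,1/r)\big)\,d\rho_\sigma(r),\qquad
\mathcal L:=\begin{cases}
\log 2n&\text{if }m=g\geq3,\\
\log(2n/P^+(n))&\text{if }m=g=2,\\
1&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:siegel}
Assume \eqref{eq:range}. For every measurable $\varphi$ on $\X$ with $|\varphi|\leq\htt^{a/2}$ and every $\gamma$ as in \eqref{eq:gamma},
\[
\int_\X T_\gamma\Theta_\Phi\cdot\varphi=\int_\X\Theta_\Phi\int_\X\varphi+O_{\Phi,S,a}(\mathcal R(\gamma)).
\]
If $\Theta_\Phi=|\theta_L|^2$, for any lattice $L$ as above, then there is a single such $\varphi$ for which the error is $\asymp\mathcal R(\gamma)$ for all $\gamma$.
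\end{theorem}

For example, let $T_p$ correspond to $\gamma=\diag(1_g,p1_g)$. Then $\rho_\sigma$ gives mass $1/(p^g+1)$ to $p^{-1/2}$ and the remaining mass to $p^{1/2}$. The case $a=0$ yields
\[
\Big\|T_p|\theta_L|^2-\int_\X|\theta_L|^2\Big\|_{L^1}\asymp
\begin{cases}
p^{-g}&\text{if }m=1,\\
p^{m/2-g}&\text{if }2\leq m<g\text{ or }m=g=2,\\
p^{-g/2}\log p&\text{if }m=g\geq3.
\end{cases}
\]

\begin{remark}
Nelson also treats products of theta functions attached to inequivalent additive characters, where the main term vanishes and dihedral cusp forms appear. We do not consider that case. For $m\geq2$ we treat only the field $\Q$ and Hecke operators away from the level.
\end{remark}

\section{Proof in the simplest case}\label{sec:simplest}

We prove Theorem \ref{thm:jacobi}. For $t>0$, put
\[
F_t(z):=y^{1/2}\sum_{u\equiv v\ (2)}\exp\big(2\pi iuvx-\pi y(tu^2+v^2/t)\big).
\]
Then $F_t=F_{1/t}$, and $F_1=|\theta|^2$ by the change of variables in \cite[\S3]{Ne}. Poisson summation in $v$ gives
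\begin{equation}\label{eq:Ft}
F_t(z)=\frac{\sqrt t}{2}\sum_{(u,l)\in\Z^2}(-1)^{ul}\exp\big(-\pi t\,|uz+l/2|^2/y\big).
\end{equation}
So $F_t$ is $\Gamma_0(4)$-invariant. The points $(u,l/2)$, counted with signs, have density $1$, so Siegel's formula \eqref{eq:siegel} shows that $F_t$ has mean $\frac12(t^{1/2}+t^{-1/2})$. Let $D_t$ be $F_t$ minus its mean.

Let $n$ be odd. In \eqref{eq:Ft} with $t=1$, substitute $(az+b)/d$ for $z$, where $ad=n$ and $0\leq b<d$. This replaces $(u,l)$ by $(ua,2ub+ld)$ and divides the exponent by $n$. The signs are unchanged, and the images of $\Z^2$ run once over the sublattices of index $n$. A vector of $\Z^2$ lies in $\sum d$ such sublattices, where $d$ runs over the divisors of $n$ that divide it, as one checks on vectors $(0,c)$. Hence
\begin{equation}\label{eq:eichler}
T_n|\theta|^2=\frac{\sqrt n}{\sigma_1(n)}\sum_{d\mid n}F_{d^2/n},\qquad
\E_n(\varphi)=\frac{\sqrt n}{\sigma_1(n)}\sum_{d\mid n}\langle D_{d^2/n},\varphi\rangle .
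\end{equation}
The second identity uses that the adjoint of $T_n$ agrees with $T_n$ on $\Gamma_0(4)$-invariant functions. It remains to estimate $\langle D_t,\varphi\rangle$ for $t\geq1$.

Bounding the nonzero terms of \eqref{eq:Ft} in a reduced basis of the lattice $\Z z+\Z$, we find an absolute $c>0$ such that
\begin{equation}\label{eq:Dbound}
D_t(z)=-\tfrac12t^{-1/2}+O\big(\htt(z)^{1/2}\exp(-ct/\htt(z))\big).
\end{equation}
This gives \eqref{eq:prime}. It also gives
\[
\langle D_t,\varphi\rangle\ll t^{-1/2}+\int_0^\infty y^{-\delta}\exp(-ct/y)\,\frac{dy}{y}\ll t^{-\delta},
\]
which proves \eqref{eq:sharp}.

For the lower bounds, write $\vartheta(s):=\sum_{j\in\Z}\exp(-\pi sj^2)$. The constant term of $D_t$ at $\infty$ is
\[
D^0_t(y)=\sqrt y\,\vartheta(4y/t)+\sqrt y\,(\vartheta(4yt)-1)-\tfrac12(t^{1/2}+t^{-1/2}),
\]
and the first summand also equals $\frac12\sqrt t\,\vartheta(t/4y)$. Hence $D_t^0(y)\geq\max(\sqrt y-\frac12\sqrt t,0)-\frac12t^{-1/2}$. Let $\varphi$ equal $y^{1/2-\delta}$ on the cuspidal region $y>4$ and vanish elsewhere. Then $\langle D_t,\varphi\rangle$ is a fixed positive multiple of
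\[
\int_4^\infty D_t^0(y)\,y^{-3/2-\delta}\,dy\geq\frac{\max(4,t)^{-\delta}}{2\delta}-\frac{4^{-\delta}}{2\sqrt t}\geq\frac12(4t)^{-\delta}.
\]
By \eqref{eq:eichler}, this $\varphi$ attains the order \eqref{eq:sharp}. Finally, for $1/5\leq y\leq1/3$ and $t\geq1$,
\[
D_t^0(y)\leq2.2\sqrt t\,\exp(-3\pi t/4)-\tfrac12t^{-1/2}\leq-\tfrac14t^{-1/2}.
\]
So when $\delta=1/2$ we may instead take the incomplete Eisenstein series of a nonnegative bump function on $[1/5,1/3]$. \qed

\section{Local preliminaries}\label{sec:local}

In this section $k$ is a local field. We write $G$ for $G(k)$, and $K$, $\|\cdot\|$, $\rho_\sigma$ for the local versions of the objects of \S\ref{sec:results}. The group $K$ acts transitively on each sphere in $k^{2g}$. If $k$ is non-archimedean, then $\mathfrak o$ is its ring of integers, $\mathfrak p$ the maximal ideal, $q:=\#\mathfrak o/\mathfrak p$, and $\mathfrak o$ has volume $1$. If $k$ is archimedean, we put $q:=2$.

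\subsection{Smoothed translates}
Say that $\Psi\in\mathcal S(k^{2g})$ is \emph{$C$-dominated} by $\sigma\in\GL_{2g}(k)$ if it is a sum of Schwartz--Bruhat functions $\Psi_j$, absolutely convergent in $L^1$, such that
\begin{equation}\label{eq:dom}
\sum_j\min\big(A\|\widehat{\Psi_j}\|_1,B\|\Psi_j\|_1\big)\leq C\int\min(A,Br^{-2g})\,d\rho_\sigma(r)\quad\text{for all }A,B>0 .
\end{equation}
Here the norm of the Fourier transform is taken with respect to the dual measure. It is unchanged by dilations, and equals $1$ for the characteristic function of a non-archimedean ball.

\begin{lemma}\label{lem:dom}
The function $\Psi(v):=\int_Gf(u)\Phi(vu\sigma)\,du$ is $C$-dominated by $\sigma$ in each of the following cases, with $C$ independent of $\sigma$.
\begin{enumerate}
\item[(i)] $k$ is non-archimedean, $f\,du$ is the probability measure on $K$, $\Phi=1_{\mathfrak o^{2g}}$, and $C=1$.
\item[(ii)] $k$ is non-archimedean, $l\geq1$, $f\,du$ is the probability measure on the principal congruence subgroup $K[l]$, $\Phi$ is the characteristic function of a coset of $\mathfrak p^l\mathfrak o^{2g}$ in $\mathfrak p^{-l}\mathfrak o^{2g}$, and $C=q^{O_g(l)}$.
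\item[(iii)] $k$ is archimedean, $f\in C_c^{4g+1}(G)$, and $C=O_f(\|\Phi\|_d)$ for some $d=d(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), transitivity gives $\Psi(v)=\int1_{\|v\|\leq1/r}\,d\rho_\sigma(r)$. This is a finite sum, for which \eqref{eq:dom} is an equality.

For the other cases, put $\chi(r):=\min(A,Br^{-2g})$, $I:=\int\chi\,d\rho_\sigma$ and $P(R):=\rho_\sigma((0,R])$. Then $P(R)\chi(R)\leq I$ for every $R$. Let $\|\sigma\|$ be the operator norm, and let $R$ and $L\geq1$ run over powers of $q$. We claim that
\begin{equation}\label{eq:dyadic}
\sum_{R\leq L\|\sigma\|}P(LR)\chi(R)\ll_g L^{2g+1}I .
\end{equation}
Since $\chi(R)\leq L^{2g}\chi(LR)$, and $O(\log 2L)$ terms have $LR>\|\sigma\|$, it suffices to treat $L=1$. The terms with $\chi(R)=BR^{-2g}$ contribute at most $2I$, as one sees by exchanging the sum with the integral defining $P$. For the others, use the Cartan decomposition to assume that $\sigma$ is diagonal, with entries of absolute values $a_1\geq\dots\geq a_{2g}$. Put $P^*(R):=1_{R\geq a_{2g}}\prod_i\min(1,R/a_i)$. Comparing a cone in the unit ball with a box gives $P(R)\ll P^*(R)\ll P(C_0R)$, with $C_0=C_0(g)$. Now $P^*(R)/R$ is nondecreasing for $R\leq a_1=\|\sigma\|$. So if $R_1$ is the largest remaining value of $R$, the remaining terms contribute $\ll AP^*(R_1)\ll\chi(C_0R_1)P(C_0R_1)\leq I$. This proves \eqref{eq:dyadic}.

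In case (ii), put $L:=q^l$. For $R<L\|\sigma\|$, let $\Psi_R$ be the restriction of $\Psi$ to the sphere $\|v\|=1/R$. For $R=L\|\sigma\|$, let it be the restriction to the ball $\|v\|\leq1/R$, on which $\Psi$ is constant. We have $|\Psi_R|\leq[K:K[l]]\,P(LR)$. Moreover $\Psi$ is $K[l]$-invariant, and the orbits of $K[l]$ on a sphere are balls, at most $L^{2g}$ in number. Therefore
\[
\|\widehat{\Psi_R}\|_1+R^{2g}\|\Psi_R\|_1\leq L^{O(1)}P(LR),
\]
and \eqref{eq:dyadic} applies.

In case (iii), use a smooth dyadic partition of unity to write $\Psi=\sum_{R\leq\|\sigma\|}\Psi_R$. Here $\Psi_R$ is supported on $\|v\|\asymp1/R$, except that the last piece is supported on $\|v\|\ll1/R$. The group $G$ is transitive on nonzero vectors and commutes with dilations. So after dilating the annulus to unit size, derivatives in $v$ are bounded combinations of Lie derivatives, and these may be moved onto $f$. Thus the dilate of $\Psi_R$ and its derivatives of order at most $4g+1$ are
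\[
\ll\|\Phi\|_d\int(1+r/R)^{-2g-2}\,d\rho_\sigma(r)\ll\|\Phi\|_d\sum_{L\geq1}L^{-2g-2}P(LR).
\]
For the last piece the same bound follows by differentiating $\Phi$, since then $R\asymp\|\sigma\|$. Hence $\|\widehat{\Psi_R}\|_1+R^{2g}\|\Psi_R\|_1$ obeys this bound too, and \eqref{eq:dyadic} completes the proof.
\end{proof}

\subsection{The action of the orthogonal group}\label{sec:orth}
Let $V:=V_0\oplus V_0^-$, where the second summand carries the negated form, and let $H:=\Or(V)$. The diagonal and the antidiagonal in $V$ are isotropic. Choose dual bases $e_i$ and $e_i'$ of them, so that $V=k^m\oplus k^m$ with quadratic form $y^+\cdot y^-$. In the Weil representation on $\mathcal S(V^g)$, the group $H$ acts by $\phi\mapsto\phi(h^{-1}\,\cdot\,)$. The usual change of polarization
\begin{equation}\label{eq:polar}
\Phi(X_1,X_2):=\int_{M_{m\times g}}\phi(Y,X_1)\,\psi(\tr YX_2^\T)\,dY
\end{equation}
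carries the action of $G$ to $x\Phi(X):=\Phi(Xx)$ (see \cite{Ra}, or \cite[\S4]{Ne} for $m=g=1$). Globally, \eqref{eq:polar} with $\phi=\phi_1\otimes\overline{\phi_2}$ gives \eqref{eq:Theta} by Poisson summation.

Write $\omega$ for the action of $H$ on the functions $\Phi$. For $\mm(A):=\diag(A,A^{-\T})$ and $\nn(B):=\left(\begin{smallmatrix}1&B\\0&1\end{smallmatrix}\right)$, with $B$ alternating, we have
\[
\omega(\mm(A))\Phi(X)=|\det A|^g\Phi(A^\T X),\qquad
\omega(\nn(B))\Phi(X)=\psi(\tfrac12\tr BXJX^\T)\Phi(X).
\]
The reflection exchanging $e_i$ and $e_i'$ acts by the symplectic Fourier transform in the $i$th row. If $\gamma\in\GSp_{2g}$ has multiplier $n$ and $\dd:=\diag(n1_m,1_m)$, then one checks on these generators that
\begin{equation}\label{eq:conj}
\gamma\,\omega(h)\,\gamma^{-1}=\omega(\dd h\dd^{-1}).
\end{equation}

\subsection{Hall--Littlewood polynomials}
Let $0<t\leq1/2$. Let $W$ be the group of permutations and inversions of the variables $x_1,\dots,x_g$, and put
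\[
c_A:=\prod_{i<j}\frac{1-tx_j/x_i}{1-x_j/x_i},\qquad
c_D:=c_A\prod_{i<j}\frac{1-t/(x_ix_j)}{1-1/(x_ix_j)},\qquad
c_B:=c_D\prod_i\frac{1-t/x_i}{1-1/x_i}.
\]
For $\lambda\in\Z^g\cup(\frac12+\Z)^g$, set
\[
A_\lambda:=\sum_{s\in S_g}s(x^\lambda c_A),\qquad D_\lambda:=\sum_{s\in W}s(x^\lambda c_D),\qquad B_\lambda:=\sum_{s\in W}s(x^\lambda c_B).
\]

\begin{lemma}\label{lem:HL}
If $\lambda_1\geq\dots\geq\lambda_g\geq0$, then $B_\lambda=\sum_\nu c_\nu D_\nu$ with positive coefficients $c_\nu\asymp_g1$, where $\nu$ runs over the elements of $\lambda+\Z^g$ satisfying
\begin{equation}\label{eq:interlace}
\lambda_1\geq\nu_1\geq\lambda_2\geq\dots\geq\nu_{g-1}\geq\lambda_g\geq|\nu_g| .
\end{equation}
\end{lemma}

\begin{proof}
Let $m_i(\nu)$ be the multiplicity of $i$ in $\nu$. Put $[j]!:=\prod_{i=1}^j\frac{1-t^i}{1-t}$ and $v_\nu:=\prod_i[m_i(\nu)]!$, so that $A_\nu/v_\nu$ is a Hall--Littlewood polynomial. The Pieri rule \cite[III, (2.10), (5.7), (5.8)]{Mac}, applied in the variables $1/x_i$, reads
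\[
A_\lambda\prod_i\frac{1-t/x_i}{1-1/x_i}=\sum_\nu b_\nu A_\nu,\qquad
b_\nu:=\frac{v_\lambda}{v_\nu}\prod_{i:\,m_i(\nu)>m_i(\lambda)}(1-t^{m_i(\nu)})\asymp1,
\]
where all $|x_i|>1$ and $\lambda_1\geq\nu_1\geq\dots\geq\lambda_g\geq\nu_g$.

Fix $\nu_1,\dots,\nu_{g-1}$, and suppose that $j$ of them equal $l:=\lambda_g$. Then $m_l(\lambda)$ is $j$ or $j+1$. Up to a factor independent of $\nu_g$, the coefficient $b_\nu$ is $(1-t)/[j]!$ if $\nu_g<l$. If $\nu_g=l$, it is either this number or the larger number $1/[j+1]!$. The sum over $\nu_g$ is therefore
\[
\sum_{\nu_g\leq l}b_\nu x_g^{\nu_g}=b'x_g^l+b\,\frac{x_g^l}{1-1/x_g},\qquad b\asymp1,\quad0\leq b'\ll1 .
\]
This turns the Pieri rule into an identity of rational functions. Multiply it by the symmetric function $c_D/c_A$ and sum over the inversions. The left side becomes $B_\lambda$. Since $c_D$ is invariant under $x_g\mapsto1/x_g$, on the right side we may replace $x_g^l/(1-1/x_g)$ by its average under this inversion, which is $\frac12(x_g^{-l}+x_g^{1-l}+\dots+x_g^l)$.
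\end{proof}

\subsection{A positive commutation relation}
Let $k=\Q_p$ with $p$ odd, let $\psi$ be unramified, and assume $m\leq g$. The function $\Phi^0:=1_{M_{m\times2g}(\Z_p)}$ is fixed by $K$ and by $K_H:=H(\Z_p)$. Let $\gamma$ be as in \eqref{eq:gamma}, and let $\lambda_1\geq\dots\geq\lambda_g$ be the numbers $|\ord_pd_i-\frac12\ord_pn|$. Thus $\lambda_1=\frac12\ord_pn$. When $m=g$ and $\nu$ satisfies \eqref{eq:interlace}, put
\[
\eta_\nu:=\diag(p^{\nu_1-\lambda_1},\dots,p^{\nu_g-\lambda_1},\,n^{-1}p^{\lambda_1-\nu_1},\dots,n^{-1}p^{\lambda_1-\nu_g}).
\]

\begin{proposition}\label{prop:transfer}
There is a positive bi-$K_H$-invariant measure $\mu_p$, supported on the similitudes $\eta$ of $V$ with multiplier $1/n$ and $\eta^{-1}$ integral, such that
\begin{equation}\label{eq:transfer}
\int_K\kappa\gamma\Phi^0\,d\kappa=\int\omega(\dd\eta)\Phi^0\,d\mu_p(\eta).
\end{equation}
If $m=g$, then $\mu_p$ is a combination of the invariant probability measures on the sets $K_H\eta_\nu K_H$, with coefficients proportional to $c_\nu\,p^{\sum_i(g-i)\nu_i}$. Here $c_\nu$ is as in Lemma \ref{lem:HL}, with $t=1/p$.
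\end{proposition}

\begin{proof}
Suppose first that $m=g$. For any bi-$K_H$-invariant $\mu_p$, both sides of \eqref{eq:transfer} are fixed by $K$ and, by \eqref{eq:conj}, by $K':=\dd K_H\dd^{-1}$. For $z\in\mathbb C^g$ with $\Re z_i<1$, define an integral over lower triangular matrices $A$ by
\[
\Lambda_z(\Phi):=\int\Phi(0,A)\prod_i|A_{ii}|^{1-z_i}\,d^\times A_{ii}\prod_{j<i}dA_{ij}.
\]

\emph{A function $\Phi$ fixed by $K\times K'$ and killed by every $\Lambda_z$ is zero.} Indeed, $A\mapsto\Phi(0,A)$ is bi-$\GL_g(\Z_p)$-invariant, and its restriction to each level set of $|\det|$ in $\GL_g$ has compact support. The homogeneous parts of the Laurent series $\Lambda_z(\Phi)$ in the $p^{z_i}$ are, up to normalization, the Satake transforms of these restrictions. So $\Phi(0,A)=0$ for invertible $A$, and hence for all $A$. As $K$ is transitive on Lagrangian subspaces, $\Phi$ vanishes on the cone $XJX^\T=0$. If $g=1$, this is the whole space. Otherwise, it follows that $\Phi$ has average zero over some compact group $N_1$ of elements $\nn(B)$. Choose an Iwahori subgroup $\mathcal I\subset K'$ of $\SO(V)$, and $h=\mm(p^j)$ with $hN_1h^{-1}\subset\mathcal I$. Then $\Phi$ is killed by the characteristic function of $\mathcal Ih\mathcal I$. That function is invertible in the Iwahori--Hecke algebra \cite{IM}, so $\Phi=0$.

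The functional $\Lambda_z$ is equivariant under Borel subgroups of both groups. The elements $\nn(B)$ fix it. If $A$ is upper triangular with diagonal entries $t_i$, then $\mm(A)$ multiplies it by $\prod|t_i|^{g-i+z_i}$. A block upper triangular element of $\GSp_{2g}$, whose lower right block is lower triangular with diagonal entries $\alpha_i$, multiplies it by $\prod|\alpha_i|^{-(g+1-i)+z_i}$. Separating the central characters, and writing $\zeta:=\frac12\sum z_i$, we obtain
\begin{align*}
\Lambda_z\Big(\int_K\kappa\gamma\Phi^0\,d\kappa\Big)&=|n|^{\zeta-g(g+1)/4}\,\varphi_z^G(\gamma)\,\Lambda_z(\Phi^0),\\
\Lambda_z\Big(\int_{K_H}\omega(\dd\kappa\eta_\nu)\Phi^0\,d\kappa\Big)&=|n|^{\zeta+g(g-1)/4}\,\varphi_z^H(\eta_\nu)\,\Lambda_z(\Phi^0).
\end{align*}
Here $\varphi^G_z$ and $\varphi_z^H$ are the zonal spherical functions with parameter $z$ on the two similitude groups modulo their centers. The second is averaged over the two components of $K_H$. Macdonald's formula \cite[Theorem 4.2]{Ca}, with $x_i=p^{z_i}$ and $t=1/p$, says that
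\[
\varphi_z^G(\gamma)=C\,B_\lambda,\qquad\varphi_z^H(\eta_\nu)=C'\,p^{-\sum_i(g-i)\nu_i}D_\nu,
\]
with $C,C'>0$ independent of $z$ and $\nu$. Lemma \ref{lem:HL} now gives the result for $m=g$.

For $m<g$, restrict the identity just proved to the matrices whose first $g-m$ rows vanish. Write $\dd\eta=u\,(A,h')\,\kappa$ according to the Iwasawa decomposition for the stabilizer of $\langle e_1,\dots,e_{g-m}\rangle$, with $(A,h')\in\GL_{g-m}\times\Or(m,m)$. By the formulas of \S\ref{sec:orth}, the function $\omega(\dd\eta)\Phi^0$ restricts to $|\det A|^g\omega(h')\Phi^0$. Also $h'^{-1}\dd$ is integral, being a diagonal block of $\kappa\eta^{-1}$. This gives \eqref{eq:transfer} in rank $m$ with a positive measure, which we may average over $K_H$ on both sides.
\end{proof}

\section{Global preliminaries}\label{sec:global}

\subsection{Siegel's formula}
For nonnegative or integrable $\Psi$ on $\A^{2g}$ with its Tamagawa measure, one has \cite{We}
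\begin{equation}\label{eq:siegel}
\int_\X\sum_{0\neq v\in k^{2g}}\Psi(vx)\,dx=\int_{\A^{2g}}\Psi .
\end{equation}
If $\Psi$ is a Schwartz--Bruhat function with symplectic Fourier transform $\widehat\Psi$, then $\Theta_\Psi=\Theta_{\widehat\Psi}$ on $\X$ by Poisson summation. Since $\E(\,\cdot\,,\varphi)$ kills constants, we deduce that
\begin{equation}\label{eq:minbound}
|\E(\Theta_\Psi,\varphi)|\leq2\|\varphi\|_\infty\min\big(\|\widehat\Psi\|_1,\|\Psi\|_1\big).
\end{equation}
In the rest of this section $k=\Q$, and \eqref{eq:range} is in force.

\subsection{Covolumes and reduction theory}
For a rational subspace $U\subset V$ with basis $u_1,\dots,u_j$, and $h\in\GL(V_\A)$, put
\[
|U|_h:=\|h^{-1}(u_1\wedge\dots\wedge u_j)\|,\qquad|U|:=|U|_1 .
\]
This is the covolume of the Euclidean lattice $U_h:=h_\infty^{-1}(U\cap h_{\mathrm{fin}}\widehat\Z^{2m})$. Call two maximal isotropic subspaces $\ell,\ell'$ \emph{adjacent} if $\dim\ell\cap\ell'=m-1$. The standard adjacent pair is
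\[
\ell_0:=\langle e_1,\dots,e_m\rangle,\qquad\ell_1:=\langle e_1,\dots,e_{m-1},e_m'\rangle .
\]
The group $H(\Q)$ is transitive on ordered adjacent pairs, and so is $H(\Z_p)$ on those over $\Q_p$. If $h\in H(\A)$ has Iwasawa decomposition $u\,\mm(t)\,\kappa$ with $t=\diag(t_i)$, then
\begin{equation}\label{eq:iwasawa}
|\ell_0|_h=|t_1\cdots t_m|^{-1},\qquad|\ell_1|_h=|t_m|^2\,|\ell_0|_h .
\end{equation}
In particular $|\ell|_h|\ell'|_h=|\ell\cap\ell'|_h^2$ for every adjacent pair. Define
\[
f(A,B):=(AB)^{-g/2}\min(A/B,B/A)^{(g-a)/2},\qquad
M(h):=\sup_{\ell,\ell'\text{ adjacent}}f(|\ell|_h,|\ell'|_h).
\]
The function $f$ is symmetric, homogeneous of degree $-g$, and nonincreasing in each variable.

By reduction theory \cite{Bo}, every $h\in H(\A)$ lies in $H(\Q)\,\mm(t)\,c$, with $c$ in a fixed compact set and $t_1\geq\dots\geq t_m\geq1$ real. We call such a $t$ \emph{reduced} for $h$. Then
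\begin{equation}\label{eq:M}
M(h)\asymp(t_1\cdots t_m)^g\,t_m^{a-2g}.
\end{equation}
To see this, we may take $h=\mm(t)$. The standard pair gives the right side, and Pl\"ucker coordinates show that $|\ell|_h\geq|\ell_1|_h\geq|\ell_0|_h$ for every $\ell\neq\ell_0$. When $m\geq2$, both covolumes of the standard pair are at most $1$. Hence
\begin{equation}\label{eq:small}
\text{for $m\geq2$, $M(h)$ is attained up to a constant by a pair with }|\ell|_h,\,|\ell'|_h\ll1 .
\end{equation}

\subsection{Translates under the orthogonal group}
The function $\Theta_{\omega(h)\Phi}$ on $\X$ depends only on the coset $H(\Q)h$.

\begin{proposition}\label{prop:single}
For $h\in H(\A)$ and $|\varphi|\leq\htt^{a/2}$, we have $\E(\Theta_{\omega(h)\Phi},\varphi)\ll_{\Phi,a}M(h)$. If $\Phi$ is the function attached to $|\theta_L|^2$, then there is such a $\varphi$ for which $\E(\Theta_{\omega(h)\Phi},\varphi)$ is positive and $\gg M(h)$ for all $h$.
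\end{proposition}

\begin{proof}
Take $h=\mm(t)c$ with $t$ reduced. Put $T:=t_m$ and $\Phi':=\omega(c)\Phi$, which lies in a fixed compact family. Then
\[
\Theta_{\omega(h)\Phi}=(t_1\cdots t_m)^g\big(\Phi'(0)+\Theta^*\big),\qquad\Theta^*(x):=\sum_{X\neq0}\Phi'(tXx).
\]
By \eqref{eq:M}, we must compare $\E(\Theta^*,\varphi)$ with $T^{a-2g}$.

A Siegel domain for $\X$ consists of elements $\diag(y_1,\dots,y_g,y_1^{-1},\dots,y_g^{-1})\,c'$, with $y_1\geq\dots\geq y_g\geq1$ and $c'$ in a compact set. On it $\htt\asymp(y_1\cdots y_g)^2$, and the measure is $\ll\prod y_i^{-2(g+1-i)}\,d^\times y_i$. Only $X$ in a fixed lattice contribute to $\Theta^*$, so the rapid decay of $\Phi'$ gives
\begin{align*}
\Theta^*&\ll\min(1,y_1/T)^{4g}\prod_i(1+y_i/T)^m\\
&\ll\min(1,y_1/T)^{4g}\,(1+y_1/T)^{m+g-1}\,(y_2\cdots y_g)^{m-1}.
\end{align*}
Use the coordinates $y_1$ and $s_l:=y_l/y_{l+1}\geq1$ for $2\leq l\leq g$, where $y_{g+1}:=1$. After we multiply by $\htt^{a/2}$ and by the measure, the exponent of $s_l$ is $-(l-1)(2g+1-l-a-m)$. This is negative by \eqref{eq:range}. Hence
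\begin{equation}\label{eq:L1}
\int_\X|\Theta^*|\htt^{a/2}\ll\int_0^\infty\min(1,y/T)^{4g}(1+y/T)^{m+g-1}y^{a-2g}\,d^\times y\ll T^{a-2g},
\end{equation}
again by \eqref{eq:range}. As $\htt^{a/2}$ is integrable and bounded below, the upper bound follows.

Now let $\Phi$ come from $|\theta_L|^2$. All the functions $\Theta_{\omega(h)\Phi}$ then live on the quotient of the Siegel half-space by one principal congruence subgroup, of level $N$ say. Under \eqref{eq:polar}, $\omega(h)\Phi$ corresponds to a function $\phi_h\geq0$, namely a Gaussian times the characteristic function of a compact open subgroup. For $\Im Z=bb^\T$, the average of $\Theta_{\omega(h)\Phi}$ over $\Re Z$ modulo $N$ is $|\det b|^m\sum\phi_h(Yb)$, the sum being over the $Y\in V^g$ that span an isotropic subspace. Keep only $Y\in\ell_0^g$ and apply Poisson summation. We find that the average of $\Theta^*$ over $\Re Z$ is at least
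\begin{equation}\label{eq:const}
\sum_{0\neq\xi\in M_{m\times g}(\Q)}\Phi'(0,t\xi b^{-\T}).
\end{equation}
The function $\Phi'(0,\cdot\,)$ is a positive multiple of a Gaussian times the characteristic function of a compact open subgroup, so all terms are nonnegative.

Take $b=u\diag(y_1,\dots,y_g)$, with $u$ upper unipotent with entries in $[0,1]$, with $y_2,\dots,y_g\in[1,2]$, and with $y_1\geq R$ for some $R\geq1$. If $y_1\geq T$, then the matrices $\xi$ supported on the entry $(m,1)$ contribute $\gg y_1/T$ to \eqref{eq:const}. Let $\varphi$ be the pushforward of the function $y_1^a$ on the set of such $Z$ whose real part has entries in $[0,N]$. This set lies in a Siegel domain, so $0\leq\varphi\ll\htt^{a/2}$. Using \eqref{eq:L1} with $a=0$, we obtain, uniformly in $R$,
\[
\int\Theta^*\varphi\gg T^{-1}\max(R,T)^{1+a-2g},\qquad
\Big|\int\Theta^*\Big|\int\varphi\ll T^{-2g}R^{a-2g}.
\]
The second bound is at most $1/R$ times the first. Fixing $R$ large gives $\E(\Theta^*,\varphi)\gg T^{a-2g}$, and we rescale $\varphi$.
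\end{proof}

\subsection{The global commutation relation}
Let $\gamma$ and $\sigma$ be as in \S\ref{sec:results}, and regard $\dd$ as a rational similitude of $V$. Define a measure $\mu$ on the adelic similitudes $\eta$ as $n^{-mg/2}$ times the product of the measures $\mu_p$ for $p\mid n$, the unit mass at $\dd^{-1}$ for $p\nmid n$, and the unit mass at the scalar $n^{-1/2}$ at infinity. The scalar $\sqrt n$ acts on $\Phi_\infty$ as $n^{-mg/2}\omega(\mm(\sqrt n))$. So Proposition \ref{prop:transfer} gives
\begin{equation}\label{eq:global}
T_\gamma\Theta_\Phi=\int\Theta_{\omega(\dd\eta)\Phi_\gamma}\,d\mu(\eta),
\end{equation}
where $\Phi_\gamma$ is the translate of $\Phi$ by $\gamma$ at the primes of $S$. There are finitely many possibilities for $\Phi_\gamma$.

For $|\theta_L|^2$ we have $\Phi_\gamma=\Phi$. Indeed, in the model $\mathcal S(V^g)$, the element $\gamma$ rescales the $g$ vectors by units and their $\ell_0$-components by the unit $1/n$. Both operations preserve $L_p\oplus L_p$ for $p\in S$, because $n$ is odd.

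Note that $|U|_\eta=|\dd U|_{\dd\eta}$, and so $M(\eta)=M(\dd\eta)$.

\begin{lemma}\label{lem:key}
Let $F\geq0$ be homogeneous of degree $-g$ on $\R_{>0}^2$, and let $\ell,\ell'$ be adjacent. Then
\[
\int F(|\ell|_\eta,|\ell'|_\eta)\,d\mu(\eta)=\int F(|\ell|,r^2|\ell'|)\,d\rho_\sigma(r).
\]
\end{lemma}

\begin{proof}
The joint distribution of $|\ell|_\eta/|\ell|$ and $|\ell'|_\eta/|\ell'|$ does not depend on the pair, because each $\mu_p$ is left $H(\Z_p)$-invariant. After rescaling the arguments of $F$, we may therefore take the standard pair. It is fixed by $\dd$. By \eqref{eq:iwasawa} for $h=\dd\eta$, the left side is $\int|t_1\cdots t_m|^gF(1,|t_m|^2)\,d\mu$.

Evaluating \eqref{eq:transfer} at a matrix whose only nonzero row is the last one, $v$, we get
\[
\int_{K_p}1_{\|v_0\kappa\gamma\|_p\leq1/\|v\|_p}\,d\kappa=\int|t_1\cdots t_m|_p^g\,1_{|t_m|_p\leq1/\|v\|_p}\,d\mu_p .
\]
At infinity every $t_i$ equals $\sqrt n$, and $|t_1\cdots t_m|_\infty^g$ cancels the factor $n^{-mg/2}$. Thus the image of $|t_1\cdots t_m|^g\,d\mu$ under $|t_m|$ is $\rho_\sigma$.
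\end{proof}

\subsection{Counting adjacent pairs}

\begin{lemma}\label{lem:count}
Let $m\geq2$. The number of adjacent pairs with $|\ell|\asymp A$ and $|\ell'|\asymp B$ is $O((AB)^{m/2})$.
\end{lemma}

\begin{proof}
Covolumes change by bounded factors as $h$ varies in a compact neighbourhood of $1$. So the number in question is $\ll$ the integral over $\SO(V)(\Q)\backslash\SO(V)(\A)$ of the number of pairs with $|\ell|_h\asymp A$ and $|\ell'|_h\asymp B$, with slightly wider implied constants. The pairs form two orbits under $\SO(V)(\Q)$, exchanged by reversing the order. The stabilizer $P$ of the standard pair is parabolic, with Levi factor $\GL_{m-1}\times\GL_1$ and modulus character $(|\ell_0|_h|\ell_1|_h)^{-m/2}$. The two covolumes are coordinates on $P(\A)/P(\A)^1$, and $P(\Q)\backslash P(\A)^1$ has finite volume. The integral thus unfolds to $O((AB)^{m/2})$.
\end{proof}

\begin{lemma}\label{lem:summax}
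For $h\in H(\A)$ and any maximal isotropic $\ell$, we have $\sum_{\ell'}f(|\ell|_h,|\ell'|_h)\ll M(h)$, where $\ell'$ runs over the subspaces adjacent to $\ell$ with $|\ell'|_h\leq|\ell|_h$.
\end{lemma}

\begin{proof}
The subspaces adjacent to $\ell$ correspond to the hyperplanes of $\ell$, hence to the primitive vectors $\pm\xi$ of the lattice dual to $\ell_h$. Under this correspondence $|\ell'|_h=|\xi|^2|\ell|_h$. So the sum is $|\ell|_h^{-g}\sum_{\pm\xi,\,|\xi|\leq1}|\xi|^{-a}$. Let these vectors $\xi$ span a space of dimension $j$. If $j\leq1$, there is at most one term.

Suppose that $j\geq2$. Then $m\geq2$, so $a+1\leq g$. Let $D$ be the covolume of the dual lattice in this span. There are $O(1/D)$ terms, and $D\leq|\xi|\leq1$ in each of them. The sum is therefore $\ll|\ell|_h^{-g}D^{-1-a}\leq(|\ell|_hD)^{-g}=|U|_h^{-g}$, where $U\subset\ell$ is the annihilator of the span. Now $U^\perp/U$ is a split space of dimension $2j\geq4$. Applying \eqref{eq:small} to it, through the Iwasawa decomposition of $h$ for the stabilizer of $U$, we obtain an adjacent pair containing $U$ with both covolumes $\ll|U|_h$. Hence $M(h)\gg|U|_h^{-g}$.
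\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:adelic}]
By \eqref{eq:siegel}, the error term is $\E(\sigma\Theta_\Phi,\varphi)$. Decompose $\Phi$ into at most $(N\mathfrak q)^{4g}$ cosets at the finite places, and into Hermite functions at the archimedean places. At the cost of increasing $d$, we may then assume that $\Phi$ is a pure tensor with components as in Lemma \ref{lem:dom}. An elliptic parametrix at each archimedean place (see \cite[\S4]{Ar}) writes $\varphi$ as a sum of boundedly many functions $x\mapsto\int f(u)\varphi'(xu^{-1})\,du$. Here $\varphi'$ is a derivative of $\varphi$ of bounded order, and $f=\prod f_{\mathfrak p}$ has components as in Lemma \ref{lem:dom}, the archimedean ones being fixed. Such a function contributes $\E(\Theta_\Psi,\varphi')$, where $\Psi(v)=\int f(u)\Phi(vu\sigma)\,du$.

Decompose each local factor of $\Psi$ by Lemma \ref{lem:dom}, and multiply out to get $\Psi=\sum_j\Psi_j$. The measure $\rho_\sigma$ is the multiplicative convolution of its local versions. Since $A$ and $B$ in \eqref{eq:dom} are arbitrary, we may apply \eqref{eq:dom} one place at a time, which gives
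\[
\sum_j\min\big(\|\widehat{\Psi_j}\|_1,\|\Psi_j\|_1\big)\ll(N\mathfrak q)^{O(1)}\|\Phi\|_d\,\Omega(\sigma).
\]
The upper bound follows from \eqref{eq:minbound}.

For the lower bound, let $\Phi$ be the product of the characteristic functions of $\mathfrak o_{\mathfrak p}^{2g}$ and the standard Gaussians. Put $\Phi_t(v):=\Phi(tv)$ for $t\in\A^\times$. Then $\widehat\Phi=c\,\Phi_{t_0}$ for some $c>0$ and some idele $t_0$. For $K$-invariant $\varphi$, transitivity on spheres shows that $\E(\sigma\Theta_\Phi,\varphi)$ is an average of the numbers $\E(\Theta_{\Phi_t},\varphi)$, with $|t|$ distributed according to $\rho_\sigma$. So we need $\E(\Theta_{\Phi_t},\varphi)\gg\min(1,|t|^{-2g})$. Since $\Theta_{\Phi_t}=c|t|^{-2g}\Theta_{\Phi_{t_0/t}}$, it is enough to prove
\[
\E(\Theta_{\Phi_t},\varphi)\gg|t|^{-2g}\quad\text{for }|t|\geq c_0:=\min(1,|t_0|).
\]

Let $N_\eps(x)$ be the number of lines $kv\subset k^{2g}$ with $\|vx\|<\eps$, and let $\varphi$ be the characteristic function of $\{N_\eps\geq1\}$. Unfolding gives $\int N_\eps\asymp\eps^{2g}$, so $\int\varphi\ll\eps^{2g}$. For small $\eps$, Poisson summation on such a line gives $\sum_{\alpha\in k^\times}\Phi(\alpha vx)\gg1/\eps$. Hence $\int_{\|v\|<\eps}\Phi\gg\eps^{2g-1}$, by \eqref{eq:siegel}. Using \eqref{eq:siegel} again, we find for $|t|\geq c_0$ that
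\[
\E(\Theta_{\Phi_t},\varphi)\geq\int_{\|v\|<\eps}\Phi_t-\int\Phi_t\int\varphi
\geq|t|^{-2g}\Big(\int_{\|v\|<c_0\eps}\Phi-O(\eps^{2g})\Big).
\]
The bracket is positive for a small fixed $\eps$. Finally, convolving $\varphi$ with a nonnegative archimedean bump function makes it smooth. This preserves the lower bound, because $\Omega(u\sigma)\asymp\Omega(\sigma)$ for $u$ in a compact set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:siegel}]
By \eqref{eq:global}, Proposition \ref{prop:single} and the positivity of $\mu$, both assertions will follow once we show that
\[
\int M\,d\mu\asymp\mathcal R(\gamma).
\]
Write $R:=\max(r,1/r)$. If $m=1$, there is only one adjacent pair up to order, and Lemma \ref{lem:key} gives $\int M\,d\mu=\int r^{-g}R^{a-g}\,d\rho_\sigma$, as required. Assume from now on that $m\geq2$.

\emph{The upper bound.} We replace the supremum defining $M$ by a sum and apply Lemma \ref{lem:key}. For dyadic $A,Q\geq1$, consider the pairs for which the smaller of $|\ell|,|\ell'|$ is $\asymp A$ and the larger is $\asymp AQ^2$. By Lemma \ref{lem:count} there are $O((AQ)^m)$ of them, and each satisfies
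\[
f(|\ell|,r^2|\ell'|)\ll(AQr)^{-g}\min(Q/R,R/Q)^{g-a}.
\]
Since $m+a<2g$,
\[
\sum_QQ^{m-g}\min(Q/R,R/Q)^{g-a}\ll R^{a-g}\sum_{Q\leq R}Q^{m-a}\asymp w(R).
\]
Therefore
\[
\int M\,d\mu\ll\sum_AA^{m-g}\int r^{-g}w(R)\,d\rho_\sigma(r),
\]
which suffices if $m<g$.

If $m=g$, then by \eqref{eq:small} we need only the pairs with $|\ell|_\eta,|\ell'|_\eta\ll1$ for some $\eta$ in the support of $\mu$. At the finite places $n\eta$ is integral, being the adjoint of $\eta^{-1}$, so $|\ell|_\eta\geq n^{-g/2}|\ell|$. Thus only $O(\log2n)$ values of $A$ occur. Suppose further that $g=2$ and that $p$ divides $n$ exactly once. Then $\eta_p^{-1}\in K_H\diag(1,1,n,n)K_H$, and this diagonal matrix multiplies by $n$ the Pl\"ucker vector of every plane in one of the two families of isotropic planes. So one member of each adjacent pair satisfies $|\ell|_\eta\geq(p/n)|\ell|$, whence $A\ll n/p$. If instead $P^+(n)^2$ divides $n$, then $n/P^+(n)\geq\sqrt n$. In all cases $O(\mathcal L)$ values of $A$ occur.

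\emph{The lower bound for $m<g$.} The subspaces adjacent to $\ell_0$ are indexed by $\xi\in\mathbb P^{m-1}(\Q)$, with $|\ell'|=\|\xi\|^2$. Apply Lemma \ref{lem:summax} with $\ell=\ell_0$, and then Lemma \ref{lem:key} to the pairs $(\ell_0,\ell')$ with $F(A,B)=f(A,B)1_{B\leq A}$. This gives
\[
\int M\,d\mu\gg\int\sum_{\|\xi\|\leq1/r}(r\|\xi\|)^{-a}\,d\rho_\sigma(r)=\int_{r\leq1}r^{-g}w(R)\,d\rho_\sigma(r).
\]
Using the reversed pairs $(\ell',\ell_0)$, with $F(A,B)=f(A,B)1_{A\leq B}$, gives the same bound over $r\geq1$.

\emph{The lower bound for $m=g\geq2$.} Here $w\asymp1$, so $\mathcal R(\gamma)\asymp\mathcal L\,\Xi(\sigma)$. The total mass of $\mu$ is $\Xi(\sigma)$. This is Lemma \ref{lem:key} for the standard pair and $F=(AB)^{-g/2}$, because $(|\ell_0|_\eta|\ell_1|_\eta)^{-g/2}$ extends the modulus character of $P$, and so has average $1$ over each double coset. We must therefore show that the $\mu$-average of $M$ is $\gg\mathcal L$.

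Let $\bar H$ be the adjoint group of $\SO(V)$, and let $\bar K$ be the standard maximal compact subgroup of $\bar H(\A)$. Representing elements of $\bar H(\A)$ by similitudes whose multiplier has norm $1$, we view $M$ as a $\bar K$-invariant function on $\mathbf Y:=\bar H(\Q)\backslash\bar H(\A)$. By Proposition \ref{prop:transfer}, the $\mu$-average of $M$ is the expected value of $\int_{\bar K}M(\kappa\eta)\,d\kappa$, where $\eta:=(\eta_{\nu_p})_{p\mid n}$. Here the $\nu_p$ are independent, and $\nu_p$ takes each value $\nu$ in \eqref{eq:interlace} with probability
\begin{equation}\label{eq:prob}
\asymp(2\lambda_g+1)^{-1}\,p^{\sum_i(g-i)(\nu_i-\lambda_i)}.
\end{equation}

The group $\bar H$ is simple for $g\geq3$, and is $\PGL_2\times\PGL_2$ for $g=2$. Accordingly, put
\[
N(\eta):=\prod_pp^{\nu_{p,1}}\quad(g\geq3),\qquad N(\eta):=\min_\pm\prod_pp^{\nu_{p,1}\pm\nu_{p,2}}\quad(g=2).
\]
We use the uniform spectral gap for Hecke operators (\cite{COU}, \cite[\S3]{GMO}), applied to each simple factor. Since $\mathbf Y$ carries no nontrivial $\bar K$-invariant character, it gives a $c>0$ such that, for all $\bar K$-invariant $f_1,f_2\in L^2(\mathbf Y)$,
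\[
\int_{\mathbf Y}f_1(x\eta)f_2(x)\,dx=\int f_1\int f_2+O\big(N(\eta)^{-c}\|f_1\|_2\|f_2\|_2\big),
\]
where $\mathbf Y$ has volume $1$. Take $f_1:=\min(M,N(\eta)^c)$. Take for $f_2$ the characteristic function of the image of $\mathcal C\bar K$, with $\mathcal C$ a fixed compact neighbourhood of $1$ in $\bar H(\R)$. The left side is then $\ll\int_{\bar K}M(\kappa\eta)\,d\kappa$, and the error term is $O(1)$. On the part of a Siegel domain where $t_1\asymp\dots\asymp t_{g-1}\asymp T$ and $t_g\asymp1$, we have $M\asymp T^{g(g-1)}$ by \eqref{eq:M}, and this part has volume $\asymp T^{-g(g-1)}$. Summing over dyadic $T$ gives $\int f_1\gg\log N(\eta)$. As also $M\gg1$, we conclude that
\[
\int_{\bar K}M(\kappa\eta)\,d\kappa\gg1+\log N(\eta).
\]

It remains to bound the expected value of $\log N(\eta)$ from below, and we may assume $n>1$. Put $L_p:=\ord_p(n)\log p=2\lambda_1\log p$. By \eqref{eq:prob}, we have $\nu_{p,1}=\lambda_1$ with probability $\gg1$. For $g\geq3$ the expected value is therefore $\gg\sum L_p=\log n$.

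For $g=2$, put $A_p^\pm:=(\nu_{p,1}\pm\nu_{p,2})\log p\in[0,L_p]$. By \eqref{eq:prob}, each $A_p^\pm$ has expected value $\gg L_p$. If $p^2\mid n$, then with probability $\gg1$ we have $\nu_{p,1}=\lambda_1$ and $|\nu_{p,2}|\leq\lambda_1/2$, so $A_p^+A_p^-$ has expected value $\gg L_p^2$. Since $\log N(\eta)\geq(\sum A_p^+)(\sum A_p^-)/\log n$, independence shows that the expected value of $\log N(\eta)$ is
\[
\gg\frac1{\log n}\Big(\sum_{p\neq p'}L_pL_{p'}+\sum_{p^2\mid n}L_p^2\Big).
\]
The bracket is $\gg\log^2n$ unless some prime $p>\sqrt n$ divides $n$. In that case $p=P^+(n)$, and the bracket is $\gg\log n\cdot\log(n/p)$. So the $\mu$-average of $M$ is $\gg\mathcal L$ in all cases.
\end{proof}

\end{document}
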